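\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\rr{{\mathbb R}}
\def\cc{{\mathbb C}}
\def\qq{{\mathbb Q}}
\def\zz{{\mathbb Z}}
\def\TT{{\mathcal T}}
\def\MM{{\mathbf M}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\om{\omega}
\def\si{\sigma}
\def\del{\partial}
\def\dbar{\overline\partial}
\def\ol{\overline}

\begin{document}

\title{Edge-to-edge tilings with five-fold symmetric tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Danzer, Gr\"unbaum and Shephard asked whether the plane has a tiling by
uniformly bounded tiles, each of which has five-fold rotational symmetry.
We consider edge-to-edge tilings by translates of finitely many polygons,
and prove that the answer is negative for the three standard kinds of ordered
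tilings. If every tile has $n$-fold rotational symmetry, where $n=5$ or
$n\ge 7$, then the tiling has no nonzero period, it is not self-similar, and
it is not a projection tiling with polytopal or piecewise smooth windows, in
any dimension. The number of its patches of radius $R$ must grow faster than
$R^2$. The tiles need not be convex, and the number of their shapes is
arbitrary. The question for unrestricted tilings is not settled here.
\end{abstract}

\section{Introduction}

Kepler tried to cover the plane with regular pentagons, decagons and
five-pointed stars, and had to admit a fourth tile made of two fused decagons
(see \cite[Section 2.5]{GS}). Penrose's first aperiodic tiling consists of
pentagons and stars, together with rhombi and boats. In both cases some of the
tiles lack five-fold symmetry. Danzer, Gr\"unbaum and Shephard \cite{DGS} asked
in 1982 if this is unavoidable when the tiles are topological discs whose
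diameters are bounded from above and whose inradii are bounded from below. The
question is Problem C12 of \cite{CFG}; for attempts with finitely many
polygons, see \cite{K}. The crystallographic restriction does not apply, since
a symmetry of a tile need not be a symmetry of the tiling.

Five-fold order is normally obtained by substitution or by projection from a
lattice of higher dimension, so these are the natural places to look for an
example. For instance, one may try to collect the tiles of a Penrose tiling
into symmetric clusters. We show that neither method can produce an
edge-to-edge example. This falls short of a solution of the whole problem;
the cases left open are described in Remark \ref{r}.

\subsection{Main results}

We identify the plane with $\cc$. A tiling by polygons is {\it edge-to-edge}
if every side of every tile is also a side of another tile.

\begin{theorem}\label{t1}
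Let $n=5$ or $n\ge 7$, and let $\TT$ be an edge-to-edge tiling of the plane by
translates of finitely many simple polygons, each having $n$-fold rotational
symmetry. Then
\begin{enumerate}[{\rm (i)}]
\item $\TT$ is not invariant under any nonzero translation,
\item $\TT$ is not linearly repetitive, and so it is not self-similar, and
\item $\TT$ is not a projection tiling.
\end{enumerate}
\end{theorem}

The terms in (ii) and (iii) are defined below. The proof does not use that the
sides are straight, so we work in the following setting. Let $\TT$ be a tiling
of the plane by closed topological discs. On the boundary of each tile a
nonempty finite set of {\it vertices} is marked, and the arcs between
consecutive vertices are called {\it edges}. A tile is always considered
together with its vertices. We call $\TT$ {\it $n$-symmetric} if
\begin{enumerate}[{\rm (a)}]
\item each edge is an edge of exactly two tiles, and two tiles that meet have a
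common vertex,
\item there are finitely many tiles up to translation, and
\item each tile $T$ and its set of vertices are invariant under the rotation by
$2\pi /n$ about a point $c_T$.
\end{enumerate}
The point $c_T$ is the {\it centre} of $T$, and lies in the interior of $T$.
By (b), the distance between two centres is bounded from below. The tilings of
Theorem \ref{t1} are $n$-symmetric, with the corners as vertices.
{\it Throughout the paper we assume $n=5$ or $n\ge 7$.}

The {\it $R$-patch} of $T$ is the set of tiles $T'-c_T$, where $T'\in \TT$ and
$|c_{T'}-c_T|\le R$. Let $p(R)$ be the number of different $R$-patches, and let
$\varphi$ be Euler's function.

\begin{theorem}\label{t2}
For every $n$-symmetric tiling we have $p(R)/R^2\to \infty$ as $R\to \infty$.
If $n\ge 7$, then there is a $c>0$ such that $p(R)\ge cR^{2\varphi (n)-4}$ for
all large $R$.
\end{theorem}

A tiling is {\it linearly repetitive} if there is a $C$ such that, for $R\ge 1$,
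every $R$-patch occurs at a centre in every disc of radius $CR$. This clearly
implies $p(R)=O(R^2)$. By a {\it self-similar} tiling we mean a repetitive
tiling, with finitely many $R$-patches for each $R$, that is fixed by a
substitution whose expansion is a similarity. Solomyak \cite{S} proved that
such tilings are linearly repetitive.

Next let $\Lambda$ be a lattice in $\cc \times \rr ^d$ $(d\ge 1)$ whose
projection to $\cc$ is one-to-one and whose projection to $\rr ^d$ is dense.
Let $\Lambda _0\subset \cc$ be its first projection, and write the points of
$\Lambda$ as $(x,x^*)$. We say that $\TT$ is a {\it projection tiling} if, for
some such $\Lambda$, the centres of the tiles in each translation class form a
set
\begin{equation}\label{e1}
\{ t+x: x\in \Lambda _0 ,\ x^* \in U\} .
\end{equation}
Here $t\in \cc$ and the {\it window} $U\subset \rr ^d$ depend on the class. We
require that $U$ is bounded, and that the $\de$-neighbourhood of $\del U$ has
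volume $O(\de )$ as $\de \to 0$. Finite unions of polytopes and bounded regions
with piecewise smooth boundary have this property.

\begin{theorem}\label{t3}
An $n$-symmetric tiling has no nonzero period, and it is not a projection
tiling.
\end{theorem}

Theorem \ref{t1} follows from Theorems \ref{t2} and \ref{t3}.

\subsection{Conjugations}

Let $\TT$ be $n$-symmetric, and suppose that $0$ is a centre. We put
$\zeta =e^{2\pi i/n}$ and $K=\qq (\zeta )$. There are finitely many vectors
$v-c_T$, where $v$ is a vertex of $T$. Let $L\subset \cc$ be any finitely
generated $\zz [\zeta ]$-module containing them. By (a), every vertex and every
centre belongs to $L$. Taking integer multiples of the coordinates in a basis
of the $K$-span of $L$, we find $\zz [\zeta ]$-linear maps
$$\ell _1 ,\ldots ,\ell _r \colon L\to \zz [\zeta ]$$
whose kernels have only $0$ in common.

For $j$ prime to $n$ let $\si _j$ be the automorphism of $K$ with
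$\si _j (\zeta )=\zeta ^j$. By a {\it conjugation} we mean one of the finitely
many maps
$$w=\si _j \circ \ell _k ,\qquad 2\le j<n/2,\quad \gcd (j,n)=1,\quad
1\le k\le r.$$
Such a $j$ exists, since $\varphi (n)\ge 4$. A conjugation is additive and
satisfies $w(\zeta x)=\zeta ^j w(x)$. For every nonzero $x\in L$ there is a
conjugation with $w(x)\ne 0$.

Applying field automorphisms to the vertices of a tiling is Laczkovich's method
of conjugate tilings \cite{L1}, \cite{L2}. For Penrose tilings, $w$ is the
internal coordinate of de Bruijn \cite{B}. We integrate the conjugate
coordinate against the original one around each tile. The resulting integrals
are boundary invariants in the spirit of Conway and Lagarias \cite{CL}.

Let $P_T$ be the closed polygonal line that joins the vertices of $T$ by
segments, in their positive order along $\del T$. It may intersect itself. Let
$A_T$ be its signed area, so that
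$$\int_{P_T} \ol z\, dz=2iA_T ,\qquad \int_{P_T} z\, d\ol z=-2iA_T .$$
On each side of $P_T$ let $W$ be the affine function that agrees with $w$ at the
two endpoints. We write $\del =\del /\del z$ and $\dbar =\del /\del \ol z$. The
closed disc with centre $x$ and radius $R$ is denoted by $B(x,R)$, and $d_0$ is
the largest diameter of a tile. The constants $C,c>0$, and those implied by
$O$, may change from line to line. They depend only on the tiling and on the
auxiliary objects that we fix.

The symmetry of the tiles enters through the following lemma.

\begin{lemma}\label{l1}
Let $w$ be a conjugation, $a\in \cc$, and let $F\colon \cc \to \cc$ be smooth.
Let $T$ be a tile, or the translate of a tile by an element of $L$. If $M_k$
bounds the partial derivatives of order $k$ of $F$ on $B(c_T ,d_0 )$, then
\begin{equation}\label{e2}
\begin{split}
\int_{P_T} (W-a)F\, dz={}&2iA_T (w(c_T )-a)\, \dbar F(c_T )
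+\mu _T \, \del ^2 F(c_T )\\
&+O\big( (1+|w(c_T )-a|)M_3 \big)
\end{split}
\end{equation}
and
\begin{equation}\label{e3}
\begin{split}
\int_{P_T} (W-a)F\, d\ol z={}&-2iA_T (w(c_T )-a)\, \del F(c_T )\\
&+O\big( M_1 +|w(c_T )-a|M_3 \big) .
\end{split}
\end{equation}
The number $\mu _T$ depends only on $w$ and the translation class of $T$, and
it is zero if $n\ge 7$.
\end{lemma}

\subsection{Further lemmas}

We fix a smooth radial function $\psi \ge 0$ of integral $1$, supported in the
unit disc and constant near $0$. For a function $f$ on $\cc$ we write
$f_R (z)=R^{-2}f(z/R)$.

We also fix a free ultrafilter on the positive integers. For a bounded
measurable function $f$, let $\MM (f)$ be the limit along this ultrafilter of
the averages of $f$ over the discs $B(0,N)$. Then $\MM$ is linear, positive and
translation invariant, and $\MM (1)=1$. By the {\it density} of a set
$D\subset \cc$ we mean $\MM (1_D )$.

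The next lemma says that a conjugation is bounded on the centres, and that its
local averages converge quickly.

\begin{lemma}\label{l2}
For every conjugation $w$ there is an $\om \in \cc$ with the following
properties.
\begin{enumerate}[{\rm (i)}]
\item We have $|w(c_T )-\om |\le C$ for every $T\in \TT$.
\item For $R\ge 1$ and $x\in \cc$ put
$$E(R,x)=\sum_{T\in \TT} A_T (w(c_T )-\om )\, \psi _R (c_T -x).$$
Then $|E(R,x)|\le G(R,x)/R$, where $G$ is positive and bounded,
$$|G(R,x)-G(R,y)|\le C|x-y|/R,$$
and $\ga (R):=\MM (G(R,\cdot ))$ tends to $0$ as $R\to \infty$. If $n\ge 7$,
then we may take $G(R,x)=C/R$.
\end{enumerate}
\end{lemma}

For $\la \in L$ let $D_\la$ be the union of the tiles $T\in \TT$ such that
$T+\la \notin \TT$.

\begin{lemma}\label{l3}
Let $w$ be a conjugation. For every $\eta >0$ there is an $\ep _0 >0$ such that
whenever $0<\ep <\ep _0$, $\la \in L$ and the density of $D_\la$ is at most
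$\ep$, we have $|w(\la )|\le \eta \ep$.
\end{lemma}

\begin{remark}\label{r}
{\rm The results also apply to tilings by translates of finitely many
polygons with $n$-fold symmetry in which a corner may lie inside a side,
provided that the sides are divided in finitely many ratios, all rational.
Indeed, overlapping sides then have commensurable lengths. In each
commensurability class choose a common measure of the sides and of their
parts, and mark its multiples along the sides. This gives an $n$-symmetric
tiling.

Two kinds of tilings are not covered. If a vertex divides a side in an
irrational ratio, such as the golden ratio, then $w$ need not be affine along
that side, and the integrals of Lemma \ref{l1} need not cancel between
neighbouring tiles. Also, we do not exclude edge-to-edge tilings of high
complexity, or with infinitely many tiles up to translation. The problem of
\cite{DGS} remains open for these, and for tilings by curved tiles that do not
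admit a marking with properties (a)--(c).}
\end{remark}

Lemmas \ref{l1}, \ref{l2} and \ref{l3} are proved in Sections 2--4, and
Theorems \ref{t2} and \ref{t3} in Sections 5 and 6.

\section{Proof of Lemma \ref{l1}}

Let $w=\si _j \circ \ell _k$, and put $y=z-c_T$ and $W_0 =W-w(c_T )$. At a
vertex $v$ we have $W_0 (v)=w(v-c_T )$. Thus $W_0$, as a function of $y$,
depends only on the translation class of $T$, and $|W_0 |\le C$. The rotation
$y\mapsto \zeta y$ permutes the oriented sides of $P_T$. It multiplies $W_0$ by
$\zeta ^j$ at the vertices, and hence also along the sides. Changing variables
by this rotation we see that, for all integers $p,q\ge 0$,
\begin{align}
\int_{P_T} y^p \ol y^q \, dz&=0 &&\text{unless } n\mid p-q+1, \label{e4}\\
\int_{P_T} W_0 \, y^p \ol y^q \, dz&=0 &&\text{unless } n\mid j+p-q+1.
\label{e5}
\end{align}
The same holds with $d\ol z$ in place of $dz$, if $+1$ is replaced by $-1$.

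We write $W-a=(w(c_T )-a)+W_0$, and replace $F$ by its Taylor polynomial of
degree $2$ at $c_T$, written in terms of $y$ and $\ol y$. This changes the
left-hand side of \eqref{e2} by $O((1+|w(c_T )-a|)M_3 )$.

If $p+q\le 2$, then $-1\le p-q+1\le 3$. Since $n\ge 5$, the integral in
\eqref{e4} can be nonzero only for $(p,q)=(0,1)$, when it equals $2iA_T$. This
gives the first term of \eqref{e2}. Next, for $p+q\le 2$ we have
$$1\le j-1\le j+p-q+1\le j+3.$$
By $j<n/2$ we have $j+3\le n$, with equality only if $n=5$. Thus the integral in
\eqref{e5} can be nonzero only if $n=5$ and $(p,q)=(2,0)$. This proves
\eqref{e2} with
$$\mu _T =\frac12 \int_{P_T} W_0 \, y^2 \, dz.$$

As for \eqref{e3}, among the integrals $\int_{P_T} y^p \ol y^q \, d\ol z$ with
$p+q\le 2$ only the one with $(p,q)=(1,0)$ can be nonzero, and it equals
$-2iA_T$. Hence
$$\int_{P_T} F\, d\ol z=-2iA_T \, \del F(c_T )+O(M_3 ).$$
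Finally, $n\nmid j-1$ gives $\int_{P_T} W_0 \, d\ol z=0$, and so
$\int_{P_T} W_0 F\, d\ol z=O(M_1 )$. \hfill $\square$

\section{Proof of Lemma \ref{l2}}

We begin with three observations. Each edge belongs to two tiles, which
traverse it in opposite directions, and $W$ depends only on the endpoints of
the edge. Therefore, if $F$ has compact support, then
\begin{equation}\label{e6}
\sum_{T\in \TT} \int_{P_T} (W-a)F\, dz=
\sum_{T\in \TT} \int_{P_T} (W-a)F\, d\ol z=0.
\end{equation}

For the same reason, the sum of the winding numbers of the curves $P_T$ is
constant off their sides. The constant is $1$. Indeed, at an interior point of
a tile the winding numbers of the curves $\del T$ add up to $1$, and replacing
an edge by its chord changes two of these numbers by opposite amounts. We
integrate $\psi _R (z-x)$ against this sum. There are $O(R^2 )$ relevant tiles,
and the gradient of $\psi _R$ is $O(R^{-3})$. Thus
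\begin{equation}\label{e7}
m(R,x):=\sum_{T\in \TT} A_T \, \psi _R (c_T -x)=1+O(1/R)
\end{equation}
for $R\ge 1$, uniformly in $x$.

If $x$ and $x'$ are different centres, then the segment between them meets
$O(|x-x'|)$ tiles. Among these we find a chain from $x$ to $x'$ in which
consecutive tiles have a common vertex. Consequently,
\begin{equation}\label{e8}
|w(x-x')|\le C|x-x'| \quad \text{and} \quad |\ell _k (x-x')|\le C|x-x'|
\quad (1\le k\le r).
\end{equation}

Now we put
$$S(R,x,a)=\sum_{T\in \TT} A_T (w(c_T )-a)\, \psi _R (c_T -x).$$
Since $\psi$ is radial, direct differentiation gives
$$\frac{\del}{\del R} \psi _R (z)=-\frac2R \, \dbar \big( \ol z\, \psi _R (z)
\big) .$$
We apply \eqref{e2} and \eqref{e6} to $F(z)=(\ol z-\ol x)\psi _R (z-x)$, whose
derivatives of order $k$ are $O(R^{-1-k})$. Put
$$\kappa =\del ^2 (\ol z\, \psi ), \qquad
g(R,x)=\sum_{T\in \TT} \mu _T \, \kappa _R (c_T -x).$$
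Then $\del ^2 F(z)=R^{-1}\kappa _R (z-x)$, and for $R\ge 1$ we obtain
\begin{equation}\label{e9}
\frac{\del}{\del R} S(R,x,a)=\frac{g(R,x)}{iR^2}+
O\left( \frac{1+\max |w(c_T )-a|}{R^3} \right) ,
\end{equation}
where the maximum is taken over the centres in $B(x,R+d_0 )$. Note that
\begin{equation}\label{e10}
|g(R,x)|\le C \quad \text{and} \quad |g(R,x)-g(R,y)|\le C|x-y|/R.
\end{equation}

\medskip \noindent
{\it Proof of} (i). Let $x$ be a centre, and take $a=w(x)$. By \eqref{e8} and
\eqref{e10}, the right-hand side of \eqref{e9} is $O(R^{-2})$, and
$S(1,x,a)=O(1)$, uniformly in $x$. Hence $S(R,x,w(x))$ tends to a limit $s(x)$
as $R\to \infty$, and $|s(x)|\le C$. By \eqref{e7} it follows that
$$\lim_{R\to \infty} S(R,x,0)=w(x)+s(x).$$

We show that this limit is the same for every centre $x$. Let $y$ range over a
fixed bounded set, and let $R$ be large. We apply \eqref{e2}, \eqref{e3} and
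\eqref{e6} with $a=0$ and $F(z)=\psi _R (z-y)$. Now $M_k =O(R^{-2-k})$, and
$|w(c_T )|=O(R)$ for the $O(R^2 )$ tiles involved. We find that both
$$\sum_{T} A_T \, w(c_T )\, \dbar \psi _R (c_T -y) \quad \text{and} \quad
\sum_{T} A_T \, w(c_T )\, \del \psi _R (c_T -y)$$
are $O(1/R)$. That is, the gradient of $y\mapsto S(R,y,0)$ tends to zero
uniformly on bounded sets. Therefore $S(R,y,0)$ has the same limit $\om$ for
every $y\in \cc$. For a centre $x$ we get $|w(x)-\om |=|s(x)|\le C$.

\medskip \noindent
{\it Proof of} (ii). We have $E(R,x)=S(R,x,\om )$, which tends to $0$ as
$R\to \infty$ for every $x$. By (i), the error term of \eqref{e9} with $a=\om$
is $O(R^{-3})$. Integrating from $R$ to $\infty$ we obtain
$|E(R,x)|\le G(R,x)/R$, where
$$G(R,x)=\int_1^\infty |g(Rs,x)|\, \frac{ds}{s^2} +\frac CR .$$
By \eqref{e10}, $G$ is bounded and satisfies the required Lipschitz condition.
If $n\ge 7$, then $g=0$, and we are done.

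In general, the map $t\mapsto g(t,\cdot )$ is bounded and continuous in the
supremum norm, so $\MM$ can be moved under the integral sign. Thus it is enough
to prove that $\MM (|g(t,\cdot )|^2 )\to 0$ as $t\to \infty$. The function
$$h(x)=\sum_{T\in \TT} \mu _T \, \psi (c_T -x)$$
is bounded and uniformly continuous. Since the gradient of $\kappa _t$ is
$O(t^{-3})$, we have
$$g(t,x)=\int h(x+y)\kappa _t (y)\, dy +O(1/t)$$
uniformly in $x$, the integral being taken with respect to area. The function
$y\mapsto \MM (h(\cdot +y)\, \ol h)$ is continuous and positive definite. By
Bochner's theorem it equals $\int e^{i\langle y,\xi \rangle} \, d\nu (\xi )$ for
a finite positive measure $\nu$ on the plane. Putting
$\widehat \kappa (\xi )=\int \kappa (y)e^{i\langle y,\xi \rangle} \, dy$, we get
$$\MM \left( \Big| \int h(\cdot +y)\kappa _t (y)\, dy \Big| ^2 \right) =
\int |\widehat \kappa (t\xi )|^2 \, d\nu (\xi ).$$
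Here the exchange of $\MM$ and the integrals is justified by the uniform
continuity of $h$. Now $\kappa$ is a derivative of a smooth function of compact
support. Thus $\widehat \kappa$ is bounded, tends to $0$ at infinity, and
$\widehat \kappa (0)=0$. Therefore $\widehat \kappa (t\xi )\to 0$ for every
$\xi$, and the last integral tends to $0$ by dominated convergence.
\hfill $\square$

\section{Proof of Lemma \ref{l3}}

Let $\TT '=\{ T-\la :T\in \TT \}$ and $D=D_\la$. Then $D$ is the union of the
tiles in $\TT \setminus \TT '$. It is also the union of the tiles in
$\TT '\setminus \TT$, since both sets are the closure of the complement of the
union of the common tiles. We may assume $\ep <1$. Then there is a common tile,
so $\la$ is the difference of two centres of $\TT$, and $|w(\la )|\le C$ by
Lemma \ref{l2}. Hence $w-\om$ is bounded on the centres of both tilings, by a
constant independent of $\la$.

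There is a $c_0 >0$ with the following property. If $R\ge d_0$, and a connected
union of tiles meets $B(x,R)$ without being contained in $B(x,2R)$, then its
intersection with $B(x,3R)$ has area at least $c_0 R$. Indeed, such a union
meets every circle about $x$ with radius between $R$ and $2R$, so at least
$R/d_0$ of its tiles meet $B(x,2R)$. We put
$$R=\frac{c_0}{36\pi \ep} ,$$
which is large if $\ep _0$ is small.

Let $H(x)$ be the area of $D\cap B(x,3R)$. Then $\MM (H)\le 9\pi R^2 \ep$, and
so the nonnegative function
$$\frac{H(x)}{9\pi R^2 \ep} +\frac{G(R,x)}{\ga (R)} +
\frac{G(R,x+\la )}{\ga (R)}$$
has mean at most $3$. We fix a point $x$ at which it is less than $4$. Then
\begin{equation}\label{e11}
H(x)<c_0 R, \qquad |E(R,x)|+|E(R,x+\la )|\le 4\ga (R)/R.
\end{equation}

Let $D_0$ be the union of the components of $D$ that meet $B(x,R)$. By
\eqref{e11} and the choice of $c_0$, we have $D_0 \subset B(x,2R)$. Let
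$\TT _0$ and $\TT _0 '$ be the sets of tiles of $\TT$ and of $\TT '$ contained
in $D_0$. Each of them covers $D_0$ and has $O(R)$ elements, since
$H(x)<c_0 R$.

We claim that for every smooth $F$ we have
\begin{equation}\label{e12}
\sum_{T\in \TT _0} \int_{P_T} (W-\om )F\, dz=
\sum_{T\in \TT _0 '} \int_{P_T} (W-\om )F\, dz.
\end{equation}
On the left, the edges shared by two tiles of $\TT _0$ cancel. The remaining
edges are precisely those edges of the common tiles of $\TT$ and $\TT '$ that
have $D_0$ on their other side. The same description applies on the right, and
the claim follows.

Define
$$\Phi (z)=\frac1{\pi z} \int_{|y|\le |z|} \psi (y)\, dy.$$
This function is a constant multiple of $\ol z$ near $0$, and equals
$1/(\pi z)$ for $|z|\ge 1$. Thus it is smooth, its derivatives of each order
are bounded, and differentiation gives $\dbar \Phi =\psi$. We use \eqref{e12}
with $F(z)=R^{-1}\Phi ((z-x)/R)$. Then $\dbar F(z)=\psi _R (z-x)$, while $M_2$
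and $M_3$ are $O(R^{-3})$. By \eqref{e2}, each term of \eqref{e12} equals
$$2iA_T (w(c_T )-\om )\, \psi _R (c_T -x)+O(R^{-3}).$$
Put
$$E'=\sum_{T\in \TT '} A_T (w(c_T )-\om )\, \psi _R (c_T -x).$$
In the difference $E(R,x)-E'$ the common tiles cancel, and every other tile
with centre in $B(x,R)$ belongs to $\TT _0$ or $\TT _0 '$. Therefore
$$|E(R,x)-E'|\le CR\cdot R^{-3}=C/R^2 .$$

On the other hand, the additivity of $w$ gives
$$E'=E(R,x+\la )-w(\la )\, m(R,x+\la ).$$
By \eqref{e7} we have $m(R,x+\la )\ge 1/2$ if $R$ is large. Using \eqref{e11}
we conclude that
$$|w(\la )|\le \frac CR \left( \ga (R)+\frac1R \right) .$$
Now $1/R$ is a constant multiple of $\ep$, and $\ga (R)+1/R\to 0$ as
$\ep \to 0$. This proves the lemma. \hfill $\square$

\section{Proof of Theorem \ref{t2}}

Let $R$ be so large that $m(R,\cdot )\ge 1/2$, and let $0<\tau \le 1/4$. We call
a tile $T$ {\it good} if $|E(R,c_T )|\le \tau$ for every conjugation.

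Suppose that $T$ and $T'$ are different good tiles with the same $R$-patch, and
put $\la =c_{T'}-c_T$. The translation by $\la$ matches the tiles that
contribute to $E(R,c_T )$ with those that contribute to $E(R,c_{T'})$. Hence
$$E(R,c_{T'})-E(R,c_T )=w(\la )\, m(R,c_T ),$$
and so $|w(\la )|\le 4\tau$ for every conjugation $w$.

Choose $k$ such that $\al =\ell _k (\la )\ne 0$. The norm of the algebraic
integer $\al$ is a nonzero integer, and $|\si _{n-j}(\al )|=|\si _j (\al )|$.
Writing $s=\varphi (n)/2-1\ge 1$ and using \eqref{e8}, we obtain
$$1\le |\al | \prod_{\substack{2\le j<n/2\\ \gcd (j,n)=1}} |\si _j (\al )|
\le C|\la |\, (4\tau )^s .$$
Thus the centres of good tiles with a given $R$-patch are at least
$c\tau ^{-s}$ apart, and the union of these tiles has density at most
$C\tau ^{2s}$. Consequently, if the union of all good tiles has density at
least $1/2$, then
\begin{equation}\label{e13}
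p(R)\ge c\tau ^{-2s},
\end{equation}
where $c$ is independent of $R$ and $\tau$.

If $n\ge 7$, then by Lemma \ref{l2} every tile is good with $\tau =C/R^2$. Then
\eqref{e13} gives $p(R)\ge cR^{4s}=cR^{2\varphi (n)-4}$. As $4s\ge 4$, both
statements follow.

Now let $n=5$, so that $s=1$. Let $\eta >0$ be arbitrary, and take
$\tau =\eta /R$. If $T$ is not good, then $G(R,c_T )>\eta$ for some conjugation.
If $R$ is large, then the Lipschitz condition of Lemma \ref{l2} gives
$G(R,x)>\eta /2$ for all $x\in T$. Therefore the union of the tiles that are not
good has density at most $(2/\eta )\sum_w \ga (R)$, where the sum runs over the
finitely many conjugations. This is less than $1/2$ for large $R$, and then
\eqref{e13} gives $p(R)\ge cR^2 /\eta ^2$. Since $\eta$ was arbitrary,
$p(R)/R^2 \to \infty$. \hfill $\square$

\section{Proof of Theorem \ref{t3}}

Suppose that $\la$ is a period. Then $\la$ is the difference of two centres, so
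$\la \in L$, and $D_\la$ is empty. Applying Lemma \ref{l3} with $\eta =1$ and
letting $\ep \to 0$, we find that $w(\la )=0$ for every conjugation. Hence
$\la =0$.

Next suppose that $\TT$ is a projection tiling. As $\Lambda _0$ is finitely
generated, we may choose $L$ such that $\Lambda _0 \subset L$. Let $w$ be a
conjugation that is not identically zero on $\Lambda _0$. An additive function
on the lattice $\Lambda$ extends to an $\rr$-linear function on
$\cc \times \rr ^d$. Thus there are $\rr$-linear maps $\al \colon \cc \to \cc$
and $\be \colon \rr ^d \to \cc$ with
$$w(x)=\al (x)+\be (x^* ) \qquad (x\in \Lambda _0 ).$$

Let $X$ be the set of those $x\in \Lambda _0$ for which $x^*$ belongs to one of
the windows. By \eqref{e1}, every point of the plane is within bounded distance
from $X$. The finitely many points $t$ in \eqref{e1} belong to $L$, and so $w$
is bounded on $X$ by (i) of Lemma \ref{l2}. Since $x^*$ is also bounded on $X$,
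so is $\al$. Hence $\al =0$, and therefore $\be \ne 0$.

The points $x^*$ are dense in $\rr ^d$. Approximating small multiples of a
vector outside the kernel of $\be$, we find a $b>0$ and a sequence
$\la _k \in \Lambda _0$ such that
\begin{equation}\label{e14}
0<|\la _k^* |\to 0 \quad \text{and} \quad |w(\la _k )|\ge b|\la _k^* |.
\end{equation}

We use the uniform distribution theorem for cut and project schemes (see
\cite[Chapter 7]{BG}): for every ball $B\subset \rr ^d$, the number of points
$x\in \Lambda _0$ with $|x|\le N$ and $x^* \in B$ is asymptotic to
$\pi N^2 \, {\rm vol}(B)/{\rm covol}(\Lambda )$ as $N\to \infty$.

Let $T$ be a tile with centre $t+x$ as in \eqref{e1}, and suppose that
$T+\la _k \notin \TT$. Then $x^* \in U$ and $x^* +\la _k^* \notin U$, so $x^*$
lies within distance $\de =|\la _k^* |$ from $\del U$. By the assumption on the
windows, the closed $\de$-neighbourhood of $\del U$ can be covered by
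$O(\de ^{1-d})$ balls of radius $\de$. The uniform distribution theorem now
shows that the density of $D_{\la _k}$ is at most $C_1 |\la _k^* |$, with $C_1$
independent of $k$. Lemma \ref{l3}, applied with $\eta =b/(2C_1 )$ and
$\ep =C_1 |\la _k^* |$, gives $|w(\la _k )|\le b|\la _k^* |/2$ for large $k$.
This contradicts \eqref{e14}. \hfill $\square$

\begin{thebibliography}{99}

\bibitem{BG} M. Baake and U. Grimm: {\it Aperiodic Order. Vol. 1: A
Mathematical Invitation.} Cambridge Univ. Press, 2013.

\bibitem{B} N. G. de Bruijn, Algebraic theory of Penrose's non-periodic tilings
of the plane I, II, {\it Indag. Math.} {\bf 43} (1981), 39--66.

\bibitem{CL} J. H. Conway and J. C. Lagarias, Tiling with polyominoes and
combinatorial group theory, {\it J. Combin. Theory Ser. A} {\bf 53} (1990),
183--208.

\bibitem{CFG} H. T. Croft, K. J. Falconer and R. K. Guy: {\it Unsolved Problems
in Geometry.} Springer, New York, 1991.

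\bibitem{DGS} L. Danzer, B. Gr\"unbaum and G. C. Shephard, Can all tiles of a
tiling have five-fold symmetry?, {\it Amer. Math. Monthly} {\bf 89} (1982),
568--570, 583--585.

\bibitem{GS} B. Gr\"unbaum and G. C. Shephard: {\it Tilings and Patterns.}
W. H. Freeman, New York, 1987.

\bibitem{K} C. S. Kaplan, The trouble with five, {\it Plus Magazine}, 2007.

\bibitem{L1} M. Laczkovich, Tilings of polygons with similar triangles,
{\it Combinatorica} {\bf 10} (1990), 281--306.

\bibitem{L2} M. Laczkovich, Irregular tilings of regular polygons with similar
triangles, arXiv:2002.12013.

\bibitem{S} B. Solomyak, Nonperiodicity implies unique composition for
self-similar translationally finite tilings, {\it Discrete Comput. Geom.}
{\bf 20} (1998), 265--279.

\end{thebibliography}
\end{document}
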